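\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\bg}{\bar g}

\title{Nash equilibria of Aldous' gossip game\\ with arbitrary calling costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Aldous' gossip game, agents pay to call one another and are rewarded for hearing news early. Aldous asked for the equilibrium cost and strategy under general calling costs, and in particular when a call over distance $r$ on the $N\times N$ torus costs $r^\alpha$. We determine the cost, up to a factor $n^{o(1)}$, on every abelian group of order $n$ in which the cheapest calls connect the agents. Give each call a length equal to the square root of its cost, and let $D$ be the resulting diameter. Symmetric Nash equilibria exist. In each of them an agent spends $n^{o(1)}/D$ per unit time, and news takes time $n^{o(1)}D^2$ to spread. For the cost $r^\alpha$ there is a phase transition at $\alpha=2$. Above it, agents spend $N^{-1+o(1)}$ and call only nearby agents. Below it, they spend $N^{-\alpha/2+o(1)}$ and their calling distances follow a power law with tail exponent $2+\alpha/2$. The main tool is a formula for the peak growth rate of first passage percolation with arbitrary symmetric rates on a finite abelian group.
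\end{abstract}

\section{Introduction}

Aldous (2007) proposed a game in which agents pay to telephone one another and are rewarded for hearing news before the others do. Each item of news spreads by first passage percolation, at rates fixed by the condition that nobody gains by changing them. He outlined the calculation of this Nash equilibrium for the complete graph, for the nearest neighbor torus, and for the torus with expensive long range calls. Chatterjee and Durrett (2011) confirmed his description of the spread in the third example, for a continuum version with prescribed rates. Their results were extended by Barbour and Reinert (2013) and refined by Barbour and R\"ollin (2018).

These papers leave the game aside, and we know of no rigorous analysis of its equilibria on a spatial network. In his Section 1.4, Aldous asks for the equilibrium strategy and cost under general calling costs. In his Section 5 he singles out power law costs as an open problem. We answer these questions at the level of exponents: the cost for general prices, and the strategy for power laws.

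The agents are the elements of a finite abelian group $G$ of order $n$. A \emph{menu} is a partition of $G\setminus\{0\}$ into symmetric classes $\Gamma=-\Gamma$, together with a cost $c(z)\in[1,\infty]$ that is constant on each class. We assume that $\cE=\{z:c(z)=1\}$ generates $G$. A \emph{strategy} is a function $\theta\ge0$ that is constant on classes and vanishes at $0$ and where $c=\infty$. An agent $x$ who uses $\theta$ calls $x+z$ at the times of a Poisson process of rate $\theta(z)$ and learns all that $x+z$ knows. Her cost per unit time is
\[
\kappa=\sum_z\theta(z)c(z).
\]
Items arrive at rate one, each at a uniformly chosen source, and the $j$th agent to learn an item receives $R(j/n)$. An \emph{equilibrium} is a strategy that maximizes an agent's expected reward minus cost when all the other agents use it.

We make two assumptions, involving a constant $M\ge1$. The reward satisfies $R(1)=0$ and $1/M\le -R'\le M$. Every class $\Gamma$ satisfies
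\begin{equation}\label{class}
\max_{z\in\Gamma}\rho(z)\le\frac M{|\Gamma|}\sum_{z\in\Gamma}\rho(z)
\qquad\text{for all seminorms $\rho$}.
\end{equation}
Here a seminorm is a symmetric subadditive function $\rho:G\to[0,\infty)$ with $\rho(0)=0$. Condition \eqref{class} is trivial when the classes are the pairs $\{z,-z\}$. It also holds, with $M=24$, for Aldous' two menus on the torus $(\mathbb Z\bmod N)^2$ with graph distance $|z|$. In the \emph{distance menu}, the classes are the spheres $\{|z|=r\}$, and the cost $c_N(r)$ is nondecreasing with $c_N(1)=1$. In the \emph{near--far menu}, the four neighbors form a class of cost $1$ and all other sites form a class of cost $c_N$.

Put $\delta_k=R(k/n)-R((k+1)/n)$ and $\psi(x)=x\log(1/x)$.

\begin{theorem}\label{th1}
If $n\ge10$, an equilibrium exists. In every equilibrium the support of $\theta$ generates $G$, and
\[
\kappa\le\sum_{k=1}^{n-1}\delta_k\,\psi(1-k/n).
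\]
\end{theorem}

As $n\to\infty$ this bound tends to $\int_0^1R'(u)(1-u)\log(1-u)\,du$, the cost that Aldous found for the complete graph. So no menu is asymptotically more wasteful than that one.

To go further we have to understand the spread of one item without knowing $\theta$. A \emph{kernel} is any symmetric $\theta:G\to[0,\infty)$ with $\theta(0)=0$. It is \emph{irreducible} if its support generates $G$. Write $\theta(W)=\sum_{z\in W}\theta(z)$ and $|\theta|=\theta(G)$. Give the directed edges $(x,y)$ independent exponential weights of rate $\theta(y-x)$, and let $T(x,y)$ be the least weight of a path from $x$ to $y$. Let $\xi_t$ be the set of sites reached from the source by time $t$, with $\xi_t=\emptyset$ for $t<0$. Define
\[
g(z)=ET(0,z),\qquad t_*=\max_z g(z),\qquad V(S)=|\{z:g(z)\le S\}|.
\]

Apart from Theorem \ref{th1}, all statements are for large $n$. Positive constants $C$ and $c_0$ depend only on $M$ and may change from line to line. Put
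\[
\Lambda=\exp\bigl((\log n)^{2/3}\log\log n\bigr)=n^{o(1)},
\]
and write $a\lesssim b$ or $b\gtrsim a$ when $a\le\Lambda^Cb$. Our next result says that the process has no bursts of growth beyond those forced by the function $V$.

\begin{theorem}\label{th2}
Let $\theta$ be any irreducible kernel and let $s\ge n^{-10}t_*$. Put $\Phi(s)=\sup_{S\ge s}(s/S)V(S)$. With probability at least $1-n^{-100}$,
\[
\Phi(s)\lesssim\sup_t|\xi_t\setminus\xi_{t-s}|\lesssim\Phi(s).
\]
\end{theorem}

For nearest neighbor percolation on $\mathbb Z^d$, this is a question about the size of the boundary of the ball, which Damron, Hanson and Lam (2018) determined for most times. We need all times, and a kernel that may be dense, anisotropic or active on many scales, so no shape theorem is available.

We can now state the main result. Let
\[
d(z)=\min\Bigl\{\sum_i\sqrt{c(z_i)}:\ z=\sum_iz_i\Bigr\},\qquad D=\max_zd(z).
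\]
Let $\sigma_k$ be the time at which the $k$th agent learns the item. Following Aldous, call $w=E(\sigma_{\lceil0.9n\rceil}-\sigma_{\lceil0.1n\rceil})$ the window width.

\begin{theorem}\label{th3}
For every menu, every equilibrium satisfies
\[
\frac{c_0}D\le\kappa\lesssim\frac1D,\qquad D^2\lesssim w\le CD^2,\qquad E\sigma_n\lesssim D^2.
\]
\end{theorem}

The square root has a simple heuristic explanation. An extra call to $z$ can help only during an interval of length about $g(z)$, and it then saves time about $g(z)$. If time converts into rank at the steady rate $1/w$, the call is worth $g(z)^2/w$. Equating value and cost gives $g(z)\approx\sqrt{wc(z)}$. Crossing the network then takes time $D\sqrt w$, which should be about $w$. Hence $w\approx D^2$, and the cheapest calls are made at rate about $1/D$. Theorem \ref{th2} is what justifies the steady conversion of time into rank. Some correction factor is unavoidable, since $\kappa D$ can be as large as $c_0\log n$; see the remark after Lemma \ref{lower}.

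\begin{corollary}\label{cor}
For the distance menu, every equilibrium has
\[
\kappa=N^{o(1)}\max_r\frac{r}{N\sqrt{c_N(r)}}.
\]
If $c_N(r)=r^\alpha$ with $\alpha>0$, then $\kappa=N^{-\min(\alpha,2)/2+o(1)}$ and $w=N^{\min(\alpha,2)+o(1)}$.
\end{corollary}

Our last result describes what the agents do. Call $z$ \emph{even} if $|z|$ is even.

\begin{theorem}\label{th4}
The following hold on the torus, uniformly over equilibria.

\textup{(a)} For the distance menu with any costs, $g(z)=N^{o(1)}Dd(z)$ uniformly over even $z\ne0$.

\textup{(b)} Let $c_N(r)=r^\alpha$. If $0<\alpha<2$ and $\eta>0$, then uniformly for $1\le r\le N^{1-\eta}$,
\[
\theta\{z:|z|\ge r\}=N^{-\alpha/2+o(1)}\,r^{-2-\alpha/2}.
\]
If $\alpha>2$, no calls are made beyond distance $N^{o(1)}$.

\textup{(c)} For the near--far menu with $c_N=N^\gamma$, $0<\gamma<2$, the total rates of the two kinds of call are $\theta_{\rm near}=c_N^{-1/2+o(1)}$ and $\theta_{\rm far}=c_N^{-2+o(1)}$.
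\end{theorem}

The tail in (b) is that of a kernel proportional to $|z|^{-4-\alpha/2}$. Thus selfish agents place themselves in the superlinear phase of long range first passage percolation found by Chatterjee and Dey (2016). Part (c) confirms the exponents predicted by Aldous. It gives $\theta_{\rm far}/\theta_{\rm near}=N^{-3\gamma/2+o(1)}$, so the equilibria sweep out the long range rates between $N^{-3}$ and $1$ that Chatterjee and Durrett studied. We do not obtain leading constants, uniqueness of the equilibrium, or the strategy at $\alpha=2$.

Section \ref{sec2} proves Theorem \ref{th1}. Section \ref{sec3} splits a general kernel, at each time scale, into a part with concentrated passage times and a part that is rarely used. Section \ref{sec4} combines this with an inequality for sumsets to prove Theorem \ref{th2}. Theorem \ref{th3} is proved in Section \ref{sec5}, and the results for the torus in Section \ref{sec6}.

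\section{Existence of equilibria}\label{sec2}

The process $\xi_t$ is a Markov chain that adds a site $y$ at rate $\sum_{x\in\xi_t}\theta(y-x)\le|\theta|$. Hence $g(z)\ge1/|\theta|$ for $z\ne0$. If $\theta$ is irreducible, $g$ is a seminorm. Restarting the chain gives $P(T(0,z)>a+b)\le P(T(0,z)>a)P(T(0,z)>b)$, so
\begin{equation}\label{restart}
g(z)\le\frac a{P(T(0,z)\le a)},\qquad P\bigl(T(0,z)>2jg(z)\bigr)\le2^{-j}\quad(j=1,2,\dots).
\end{equation}

Let the source be uniform. Let $T_x$ be the time at which $x$ learns the item and let $J_x$ be her rank. For an irreducible strategy define
\begin{equation}\label{bdef}
b(z)=\sum_{k=1}^{n-1}\delta_kE\bigl[(\sigma_k-T_z)_+;\,J_0>k\bigr],
\end{equation}
and let $\bar b(z)$ be the average of $b$ over the class of $z$. The first lemma identifies $b(z)$ as the marginal value of calling $z$.

\begin{lemma}\label{foc}
An irreducible strategy is an equilibrium if and only if
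\begin{equation}\label{nash}
\bar b(z)\le c(z)\text{ for all }z\ne0,\quad\text{with equality when }\theta(z)>0.
\end{equation}
Every irreducible strategy satisfies $\sum_z\theta(z)b(z)\le\sum_k\delta_k\psi(1-k/n)\le M$.
\end{lemma}

\begin{proof}
Suppose agent $0$ uses $\phi$ and is not the source. Let $T'_z$ and $\sigma'_k$ refer to the process with $0$ deleted. They have finite means, because a finite connected transitive graph has no cut vertex. The two processes agree until $0$ is informed. So, given the primed process,
\[
P(J_0>k)=\exp(-H_k(\phi)),\qquad H_k(\phi)=\sum_z\phi(z)(\sigma'_k-T'_z)_+.
\]
Put $H_k=\infty$ when $0$ is the source. The expected reward is $\sum_k\delta_k(1-E\exp(-H_k(\phi)))$. It is concave in $\phi$, and its partial derivatives at $\phi=\theta$ are the numbers $b(z)$. This proves the first claim.

At $\phi=\theta$ we have $\sum_z\theta(z)b(z)=\sum_k\delta_kE\psi(\exp(-H_k))$. By symmetry $E\exp(-H_k)=1-k/n$, and Jensen's inequality gives the second claim.
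\end{proof}

Next we bound $b$ from below. Let
\[
m_t(z)=|\{x\notin\xi_t:x+z\in\xi_t\}|.
\]
This is half the size of the symmetric difference of $\xi_t$ and $\xi_t-z$, so it is a seminorm in $z$.

\begin{lemma}\label{blower}
If $\theta$ is irreducible and $n\ge10$, then
\[
E\int_0^\infty m_t(z)(m_t(z)-1)\,dt\le2Mn^2b(z),\qquad
E\sigma_{n-1}\le Mn^2\sum_{e\in\cE}b(e),
\]
and $t_*\le40E\sigma_{\lceil0.9n\rceil}$.
\end{lemma}

\begin{proof}
Write $(\sigma_k-T_z)_+=\int1\{z\in\xi_t,\ |\xi_t|<k\}\,dt$. Use $\delta_k\ge1/(Mn)$ and average over translations to get
\[
Mn^2b(z)\ge E\int_0^\infty\sum_{x\notin\xi_t,\ x+z\in\xi_t}(J_x-1-|\xi_t|)\,dt.
\]
The summands are distinct nonnegative integers, which gives the first inequality. If $|\xi_t|\le n-2$, then at least two uninformed sites lie in $\xi_t+\cE$, again because there is no cut vertex. One of them has a positive summand, which gives the second.

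Put $a=10E\sigma_{\lceil0.9n\rceil}$. The average over $z$ of $P(T(0,z)\le a)$ is at least $0.81$. So this probability is at least $1/2$ for more than half of the sites, and these have $g(z)\le2a$ by \eqref{restart}. Every element of $G$ is a sum of two of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose $\theta$ is supported in a proper subgroup $H$, and take $e\in\cE\setminus H$. By calling the class of $e$ at an arbitrarily small rate, agent $0$ learns each item born in $e+H$ with rank at most $n/2+1$. She loses nothing on other items. So $\theta$ is not an equilibrium. In an equilibrium $\kappa=\sum_z\theta(z)b(z)$ by \eqref{nash}, and Lemma \ref{foc} gives the stated bound.

For existence, let $\mathcal S_\ep$ be the set of strategies with $\kappa=1$ and $\theta\ge\ep$ on all classes of finite cost. The function $b=b_\theta$ is continuous on irreducible strategies, being an expected reward of a finite absorbing Markov chain. By Kakutani's theorem, for small $\ep$ some $\theta^\ep\in\mathcal S_\ep$ maximizes $\phi\mapsto\sum_z\phi(z)b_{\theta^\ep}(z)$ over $\mathcal S_\ep$.

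Let $\lambda_\ep=\max_z\bar b_{\theta^\ep}(z)/c(z)$. The maximum is attained wherever $\theta^\ep(z)>\ep$, so Lemma \ref{foc} gives $\limsup_{\ep\to0}\lambda_\ep\le M$. By Lemma \ref{blower}, $t_*$ stays bounded as $\ep\to0$. Hence any subsequential limit $(\theta,\lambda)$ has $\theta$ irreducible. It satisfies $\bar b_\theta\le\lambda c$ on classes of finite cost, with equality on the support of $\theta$. Lemma \ref{blower} also shows that $\lambda>0$. Since $b_{\lambda\theta}=b_\theta/\lambda$, the strategy $\lambda\theta$ satisfies \eqref{nash}.
\end{proof}

\section{Properties of general kernels}\label{sec3}

In this section and the next, $\theta$ is any irreducible kernel. Put
\[
L=\lceil(\log n)^2\rceil,\qquad K=\lceil\exp((\log n)^{1/3})\rceil.
\]
An event holds with overwhelming probability (w.o.p.) if it fails with probability at most $\exp(-c_0L)$. By \eqref{restart}, for any kernel, w.o.p.
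\begin{equation}\label{upper}
T(x,y)\le2Lg(y-x)\qquad\text{for all }x,y.
\end{equation}

Write $g_\nu$ for the mean passage time of a kernel $\nu$; it may be infinite. Call $\nu$ \emph{$\tau$-closed} if $g_\nu(z)\le\tau$ whenever $\nu(z)>0$. If the restrictions of $\theta$ to two symmetric sets are $\tau$-closed, so is its restriction to their union. Hence there is a largest $\tau$-closed restriction $\theta_\tau$, possibly zero. It increases with $\tau$ and equals $\theta$ for $\tau\ge t_*$. Define
\[
\mu(\tau)=|\theta-\theta_\tau|,\qquad X_\tau=\{z:g_{\theta_\tau}(z)\le\tau\},\qquad v(\tau)=|X_\tau|\le V(\tau).
\]

Passage times for a closed kernel are concentrated. The proof is an exponential version of the martingale argument of Aldous (2016).

\begin{lemma}\label{conc}
For the kernel $\nu=\theta_\tau$, with probability at least $1-2n^2\exp(-L)$,
\begin{equation}\label{conceq}
|T(x,y)-g_\nu(y-x)|\le g_\nu(y-x)/K+K^2\tau\quad\text{whenever }g_\nu(y-x)<\infty.
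\end{equation}
On this event, $T(x,y)\le K^4\tau$ implies $y-x\in X_{K^5\tau}$.
\end{lemma}

\begin{proof}
Start from $0$ and fix $z$ with $g_\nu(z)<\infty$. Put $T=T(0,z)$ and $h(A)=E\min_{x\in A}T(x,z)$. By the triangle inequality and closedness, each transition lowers $h(\xi_t)$ by an amount in $[0,\tau]$. Before time $T$ the drift of $h(\xi_t)$ is $-1$.

For real $a$ and $0\le y\le\tau$, convexity gives $\exp(ay/\tau)-1\le(y/\tau)(\exp(a)-1)$. Therefore
\[
\exp\bigl\{a\bigl(g_\nu(z)-h(\xi_{t\wedge T})\bigr)/\tau-(t\wedge T)(\exp(a)-1)/\tau\bigr\}
\]
is a supermartingale. So $ag_\nu(z)-(\exp(a)-1)T\le L\tau$ with probability at least $1-\exp(-L)$. The choices $a=\pm1/K$ give $|T-g_\nu(z)|\le g_\nu(z)/K+2KL\tau$, and a union bound gives \eqref{conceq}. The last claim follows because $g_{\theta_{K^5\tau}}\le g_\nu$.
\end{proof}

The next lemma shows that the rest of the kernel is rarely used. It compares independent edges with perfectly correlated ones, in the spirit of Kuulasmaa (1982). It then uses the fact that more than $\log_2n$ elements of $G$ cannot have distinct subset sums.

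\begin{lemma}\label{rare}
For all $\tau>0$, $\mu(L^3\tau)\le1/(\tau v(\tau))$.
\end{lemma}

\begin{proof}
Suppose not. Let $\pi$ be the multiple of $\theta-\theta_{L^3\tau}$ with total mass $4\log n$, so that $\pi\le4(\log n)\tau v(\tau)\theta$. For a measure $0\le\nu\le\pi$, let $\Sigma$ be the set of subset sums of a Poisson process on $G$ with intensity $\nu$. Choose $\nu$ to maximize
\[
\Psi(\nu)=\tfrac12|\nu|\log2-E\log|\Sigma|.
\]
Since $\Psi(\pi)\ge(2\log2-1)\log n>0=\Psi(0)$, we have $\nu\ne0$. If $\nu(z)>0$, then $\partial\Psi/\partial\nu(z)\ge0$, which says that
\[
E\log\frac{|\Sigma\cup(\Sigma+z)|}{|\Sigma|}\le\tfrac12\log2.
\]
The ratio equals $2$ when $z\notin\Sigma-\Sigma$. Hence $P(z\in\Sigma-\Sigma)\ge1/2$.

Split the Poisson process into $m=\lceil(\log n)^3\rceil$ independent parts $\Pi_i$ of intensity $\nu/m$, and put $Y_i=\{0\}\cup\Pi_i\cup(-\Pi_i)$. With probability $1-o(1)$ no part has more than one point. So
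\begin{equation}\label{sums}
P(z\in Y_1+\dots+Y_m)\ge3/8\qquad\text{if }\nu(z)>0.
\end{equation}

Let $U$ be the union of the support of $\nu$ and its negative, and put $\theta'=\theta_{L^3\tau}+\theta1_U$. We claim that for the kernel $\theta'$ and all nonempty $A,B\subset G$,
\begin{equation}\label{onestep}
P\bigl(T(A,B)\le(4L+1)\tau\bigr)\ge P\bigl((A+Y_1)\cap B\ne\emptyset\bigr)-n^22^{-L}.
\end{equation}
We may assume $A\cap B=\emptyset$. With $W=(B-A)\cap U$, the probability on the right is at most
\[
1-\exp(-2\pi(W)/m)\le1-\exp(-\tau v(\tau)\theta(W)).
\]
For each $z\in W$ choose $a_z\in A$ with $a_z+z\in B$. The edges $(a_z+x,a_z+x+z)$, with $z\in W$ and $x\in X_\tau$, are distinct. The last displayed expression is therefore the probability that one of them has weight at most $\tau$. Outside an event of probability $n^22^{-L}$, every displacement in $X_\tau=-X_\tau$ can be made from every site in time $2L\tau$. Going from $a_z$ to that edge, across it, and on to $a_z+z$ proves \eqref{onestep}.

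Now construct the $\theta'$-process from Poisson arrows in space and time. Cut time into $m$ slabs of length $(4L+1)\tau$. Each slab defines an independent random relation on $G$, which joins $x$ to $y$ if $x$ can inform $y$ within the slab. Replace these relations, one at a time, by the relations joining each $x$ to $x+Y_i$. Given all the other relations, $z$ is reached from $0$ exactly when the $i$th relation joins a certain set $A$ to a certain set $B$. By \eqref{onestep}, each replacement raises the probability of reaching $z$ by at most $n^22^{-L}$.

With \eqref{sums} this gives $P(T(0,z)\le m(4L+1)\tau)\ge1/4$ when $\nu(z)>0$. By \eqref{restart} and symmetry, $g_{\theta'}\le L^3\tau$ on $U$. So $\theta'$ is $L^3\tau$-closed, contradicting the maximality of $\theta_{L^3\tau}$.
\end{proof}

Call $\tau$ \emph{good} if it is an integer power of $K$ and $v(K^5\tau)\le\Lambda v(\tau/K)$.

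\begin{lemma}\label{good}
If $\tau_0<\tau_1<\cdots$ are the good numbers in $[s,\infty)$, then $K^is\le\tau_i\le\Lambda K^is$. Every good $\tau$ satisfies $\mu(\tau)v(K^5\tau)\le K\Lambda/\tau$.
\end{lemma}

\begin{proof}
The product of $v(K^5\tau)/v(\tau/K)$ over all powers $\tau$ of $K$ is at most $n^6$. So the number $j$ of powers that are not good is at most $6\log n/\log\Lambda$, and $K^{j+1}\le\Lambda$. This gives the first claim. Since $L^3\le K$, Lemma \ref{rare} gives $\mu(\tau)\le K/(\tau v(\tau/K))$, and the second claim follows.
\end{proof}

We record two consequences for use in the game. Let $\bg(z)$ be the maximum of $g$ over the class of $z$.

\begin{lemma}\label{speed}
Let $\theta$ be an irreducible strategy and let $S>0$.

\textup{(a)} $V(S)\le v(\Lambda^4S)$ and $\theta\{z:\bg(z)>\Lambda^5S\}\le1/(SV(S))$.

\textup{(b)} Suppose $S\le n^{10}/|\theta|$. With probability at least $2/3$, the steps $z_i$ of every self-avoiding path from $0$ of weight at most $S$ satisfy $\sum_i\bg(z_i)\lesssim S$.
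\end{lemma}

\begin{proof}
Suppose at most a fraction $1/(2M)$ of a class lies outside the support of $\theta_\tau$. Then \eqref{class} gives $\bg\le M\tau+\bg/2$ on that class. Hence
\begin{equation}\label{classtail}
\theta\{\bg>2M\tau\}\le2M\mu(\tau).
\end{equation}

For good $\tau$, mark the edges whose step $z$ has $\theta_\tau(z)=0$ or $\bg(z)>2M\tau$. The total rate $\beta$ of the marked edges leaving a site is at most $3M\mu(\tau)$. So $\beta v(K^5\tau)\le\Lambda^2/\tau$. By Lemma \ref{conc}, w.o.p.\ every ball of radius $\tau$ formed with unmarked edges has at most $v(K^5\tau)$ sites. The marked weights are independent of this event. We use these facts in two ways.

First take a good $\tau\in[4\Lambda^2S,4\Lambda^3S]$. Given the event just described, the probability that a marked edge of weight at most $S$ starts in the unmarked ball of radius $S$ about $0$ is at most $S\Lambda^2/\tau\le1/4$. So with probability at least $0.7$, no path from $0$ of weight at most $S$ uses a marked edge. All steps of such paths then have
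\begin{equation}\label{nobig}
\theta_\tau(z_i)>0\quad\text{and}\quad\bg(z_i)\le8M\Lambda^3S.
\end{equation}
If $g(z)\le S/2$, it follows that the $\theta_\tau$-process reaches $z$ by time $S$ with probability at least $0.2$. Then $z\in X_\tau$ by \eqref{restart}. Replacing $S$ by $2S$ proves the first part of (a). The second part follows from the first, \eqref{classtail} and Lemma \ref{rare}.

Next take any good $\tau$ and put $u=\tau/(3\Lambda^2)$. Consider sequences of $L$ distinct marked edges of weight at most $u$, each starting in the unmarked ball of radius $u$ about the end of the one before. Given the bound on unmarked balls, the expected number of such sequences is at most $n3^{-L}$. So w.o.p.\ every self-avoiding path of weight at most $u$ has fewer than $L$ marked edges.

A path of weight at most $S$ splits into at most $S/u+1$ subpaths of weight at most $u$, separated by single edges. It thus has at most $L(S/u+1)$ marked edges. Given $y>0$, choose a good $\tau\in[y/(2M\Lambda),y/(2M)]$. We find that w.o.p.\ the number of steps with $\bg>y$ is $\lesssim1+S/y$. Multiply by $2y$ and sum over the $O(\log n)$ powers $y$ of $2$ between $1/(4|\theta|)$ and $8M\Lambda^3S$. Together with \eqref{nobig}, this proves (b).
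\end{proof}

\section{Peak growth rate of $\xi_t$}\label{sec4}

We begin with a deterministic fact: in an abelian group, the layers around a set cannot suddenly increase in size. It is a form of Macaulay's inequality, whose use for sumsets is developed by Eliahou and Mazumdar (2022). The proof uses least representations, as in Nathanson and Ruzsa (2002), and projections, as in Gyarmati, Matolcsi and Ruzsa (2010). Write $jX$ for the $j$-fold sumset of $X$, with $0X=\{0\}$.

\begin{lemma}\label{layers}
Let $A,X\subset G$ with $0\in X$, and put $A_j=(A+jX)\setminus(A+(j-1)X)$. Then $|A_j|\le n^{1/j}|A_{j-1}|$ for $j\ge2$.
\end{lemma}

\begin{proof}
Order $A$ and $X$. Among the representations of $y\in A_j$ as $a+\sum_{x\in X}m_xx$ with $a\in A$ and $\sum_xm_x=j$, choose the one for which $(a,(m_x))$ is lexicographically least. Removing one summand $x$ gives a point $y-x\in A_{j-1}$. What remains is the chosen representation of $y-x$, since adding $x$ to a smaller one would give a smaller one for $y$.

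Let $Q_j(a)$ be the set of chosen representations with base point $a$, each written as a sorted $j$-tuple from $X$. Deleting any one coordinate maps $Q_j(a)$ into $Q_{j-1}(a)$. The inequality of Loomis and Whitney (1949) says that, for a set $Q$ of $j$-tuples, $|Q|^{j-1}$ is at most the product of the sizes of these $j$ projections. So $|Q_j(a)|^{j-1}\le|Q_{j-1}(a)|^j$. As $|Q_j(a)|\le n$, we get $|Q_j(a)|\le n^{1/j}|Q_{j-1}(a)|$. Now sum over $a$.
\end{proof}

Concentration transfers this to closed kernels. Write $\xi^A_t$ for the process started from $A$, and $\xi^x_t$ when $A=\{x\}$.

\begin{lemma}\label{shell}
Use the kernel $\nu=\theta_\tau$, and put $u=K^3\tau$. For every nonempty $A$ there are deterministic sets $Z^-$ and $Z'$, with $|Z'|\le(L/K)|Z^-|$, such that on the event \eqref{conceq}
\[
Z^-\subset\xi^A_{Ku}\setminus A,\qquad \xi^A_{Ku}\setminus\xi^A_{(K-1)u}\subset Z'.
\]
\end{lemma}

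\begin{proof}
Take $X=\{z:g_\nu(z)\le u\}$ in Lemma \ref{layers}, and put
\[
Z^-=A_1\cup\dots\cup A_{K-1},\qquad Z'=A_{K-1}\cup\dots\cup A_{K+5}.
\]
That lemma gives $|A_j|\le8|A_i|$ for $K-K/\log n\le i\le K-1\le j\le K+5$. Averaging over $i$ gives the bound on $|Z'|$.

If $y\in A+jX$ with $j\le K-1$, then \eqref{conceq} gives $T(A,y)\le(j+1)u$. This proves the first inclusion and shows that $A+(K-2)X\subset\xi^A_{(K-1)u}$.

It remains to show that $\xi^A_{Ku}\subset A+(K+5)X$. Cut a geodesic from $A$ of weight at most $Ku$ into pieces, ending each piece just before its displacement would first leave $X$. Every step has $g_\nu\le\tau$, so each piece but the last has a displacement with $g_\nu\in(u-\tau,u]$. By \eqref{conceq} its weight is at least $u(1-3/K)$. Hence there are at most $K+5$ pieces.
\end{proof}

Fix $s>0$ and write $\Delta\xi(t)=|\xi_t\setminus\xi_{t-s}|$. Rare edges contribute little to $\Delta\xi$, because the times at which they are used are spread out.

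\begin{lemma}\label{drop}
Let $\nu\le\nu'$ be kernels, let $A,Z\subset G$, and let $t\ge0$. The $\nu'$-process $\xi'$ started from $A$ can be coupled with the $\nu$-weights so that $\xi^A\subset\xi'$ and the following holds. Condition on $\nu$-weights for which $|\xi^y_t|\le v$ and $\Delta\xi^y(r)\le q$ for all $y$ and all $r\le t$. Then the probability that
\[
\xi'_t\setminus A\subset Z\quad\text{and}\quad\Delta\xi'(t)>\Delta\xi^A(t)+2|\nu'-\nu|\,sv|Z|+Lq
\]
is at most $\exp(-L)$.
\end{lemma}

\begin{proof}
Let an informed site transmit along each $\nu$-edge after a delay equal to its weight. Let it also transmit along independent Poisson arrows with rates $\nu'-\nu$. This constructs $\xi'$.

Suppose $\xi'_t\setminus A\subset Z$, and consider a site informed during $(t-s,t]$. If its route uses no arrow, it is counted in $\Delta\xi^A(t)$. Otherwise the last arrow on its route arrives at some $y\in Z$ at a time $r\le t$, and the site is counted in $\Delta\xi^y(t-r)$. Thus $\Delta\xi'(t)\le\Delta\xi^A(t)+H$, where $H$ is the sum of $\Delta\xi^y(t-r)$ over all arrows arriving at points $(y,r)\in Z\times[0,t]$.

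Given the weights, $H$ is a Poisson sum with terms at most $q$, and
\[
EH=|\nu'-\nu|\sum_{y\in Z}\int_0^t\Delta\xi^y(r)\,dr\le|\nu'-\nu|\,sv|Z|.
\]
Since $\exp(x)-1\le2x$ on $[0,1]$, we have $E\exp(H/q)\le\exp(2EH/q)$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
On the event \eqref{upper}, at least $V(S)$ sites are informed by time $2LS$, for every $S$. Dividing this time into intervals of length $s$ gives the lower bound.

For the upper bound, list the good numbers $\tau_0<\tau_1<\cdots$ in $[s,\infty)$, and stop at the first $\tau_k\ge t_*$. Then $k=O((\log n)^{2/3})$, so $(2L+2)^k\lesssim1$. Put
\[
t_i=K^4\tau_i,\qquad v_i=v(K^5\tau_i),\qquad\ep_i=n^{15(i+1)}2^{-L}.
\]
Starting from $a_0=1$ and $q_0=v_0$, define
\[
\gamma_i=a_i+2\Lambda^2K^{-i},\qquad a_{i+1}=\frac LK\gamma_i,\qquad q_{i+1}=2\gamma_iv_{i+1}+2(L+1)q_i.
\]
We prove two statements about the kernel $\theta_{\tau_i}$ by induction on $i\le k$:
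\begin{gather}
P\bigl(\Delta\xi^x(t)>q_i\text{ for some }x\text{ and some }t\le t_i\bigr)\le\ep_i,\label{indA}\\
P\bigl(\xi^A_{t_i}\setminus A\subset Z,\ \Delta\xi^A(t_i)>a_i|Z|+q_i\bigr)\le\ep_i\quad\text{for all }A,Z.\label{indB}
\end{gather}
For $i=0$, \eqref{indA} follows from Lemma \ref{conc}. The event in \eqref{indB} is then empty, because $t_0\ge s$.

Assume both statements for $i$, and let $\xi'$ be the $\theta_{\tau_{i+1}}$-process started from $A$. Lemma \ref{good} gives $|\theta_{\tau_{i+1}}-\theta_{\tau_i}|\,sv_i\le\Lambda^2K^{-i}$. Apply Lemma \ref{drop} with $v=v_i$ and $q=q_i$. Its hypotheses are supplied by Lemma \ref{conc} and \eqref{indA}. We obtain
\begin{equation}\label{indC}
P\bigl(\xi'_t\setminus\xi'_{(t-t_i)_+}\subset Z,\ \Delta\xi'(t)>\gamma_i|Z|+(L+1)q_i\bigr)\le4\ep_i
\end{equation}
in two cases. One is $t=t_i$, where \eqref{indB} bounds $\Delta\xi^A(t)$. The other is $|A|=1$ and $t\le t_i$, where \eqref{indA} bounds it. The Markov property at time $t-t_i$ extends the first case to all $t\ge t_i$.

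To prove \eqref{indA} for $i+1$, take $A=\{x\}$ and $Z=x+X_{K^5\tau_{i+1}}$. On the event \eqref{conceq} for $\theta_{\tau_{i+1}}$, this set contains $\xi'_{t_{i+1}}$. Apply \eqref{indC} to every $x$, at $t=t_{i+1}$ and at the multiples of $s$ in $[0,t_{i+1}]$. There are at most $n^{13}$ such pairs $(x,t)$. Any interval $(t-s,t]$ with $0\le t\le t_{i+1}$ is covered by two of the intervals just considered. This gives \eqref{indA}.

To prove \eqref{indB} for $i+1$, take $Z^-$ and $Z'$ from Lemma \ref{shell} with $\tau=\tau_{i+1}$. Suppose that \eqref{conceq} holds and $\xi'_{t_{i+1}}\setminus A\subset Z$. Then $Z^-\subset Z$, so $|Z'|\le(L/K)|Z|$. Also $t_i\le K^3\tau_{i+1}$, so $\xi'_{t_{i+1}}\setminus\xi'_{t_{i+1}-t_i}\subset Z'$. Now apply \eqref{indC} with $t=t_{i+1}$ and the deterministic set $Z'$. This completes the induction.

The recursion gives $K^i\gamma_i\le3\Lambda^2(L+1)^i\lesssim1$. By Lemma \ref{good},
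\[
K^{-i}v_i\lesssim\frac s{K^5\tau_i}V(K^5\tau_i)\le\Phi(s).
\]
Hence $q_k\lesssim\Phi(s)$. Finally $\theta_{\tau_k}=\theta$, every site is informed by time $t_k$ on the event \eqref{upper}, and $\ep_k\le\exp(-c_0L)$. So \eqref{indA} with $i=k$ proves the theorem.
\end{proof}

\section{Cost and window width in equilibrium}\label{sec5}

From now on $\theta$ is an equilibrium. Theorem \ref{th1}, \eqref{nash} and Lemma \ref{blower} give
\[
|\theta|\le\kappa\le M,\qquad t_*\le40Mn^3.
\]
So Theorem \ref{th2} applies to every $s\ge1/|\theta|$, and Lemma \ref{speed}(b) applies to every $S\le n^9$.

The Cayley graph of $\cE$ has diameter at least $D$, so $D\le n$. The neighborhoods of every third vertex on a geodesic are disjoint, so $|\cE|\le3n/D$. Also
\begin{equation}\label{vol}
|\{z:d(z)\le r\}|\le n(2r+2)/D.
\end{equation}
To see this, follow a path with steps in $\cE$ from $0$ to a site with $d=D$. Since $d$ changes by at most $1$ at each step, the path contains at least $D/(2r+2)$ sites at mutual $d$-distances greater than $2r$.

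We first prove the two bounds that need no correction factor.

\begin{lemma}\label{lower}
For $0<\ep\le0.1$, put $w_\ep=E(\sigma_{\lceil0.9n\rceil}-\sigma_{\lceil\ep n\rceil})$. Then $w_\ep\le CD^2/\ep^3$. Moreover, $|\theta|\ge c_0/D$.
\end{lemma}

\begin{proof}
For $i<j$, the function $\rho(z)=(E\int_{\sigma_i}^{\sigma_j}m_t(z)^2dt)^{1/2}$ is a seminorm. Since $m^2\le2m(m-1)+1$, Lemma \ref{blower} gives $\rho(z)^2\le4Mn^2b(z)+E(\sigma_j-\sigma_i)$. Average over a class and use \eqref{nash}, \eqref{class} and $c\ge1$. Subadditivity then gives
\begin{equation}\label{rho}
\rho(z)\le M\Bigl(2Mn+\sqrt{E(\sigma_j-\sigma_i)}\Bigr)d(z).
\end{equation}

Take $i=\lceil\ep n\rceil$ and $j=\lceil0.9n\rceil$. For $\sigma_i\le t<\sigma_j$, the average of $m_t(z)$ over $z\in G$ is $|\xi_t|(n-|\xi_t|)/n\ge\ep n/10$. Therefore
\[
(\ep n/10)\sqrt{w_\ep}\le M(2Mn+\sqrt{w_\ep})D.
\]
If $MD\le\ep n/20$, this gives $w_\ep\le CD^2/\ep^2$. Otherwise Lemma \ref{blower} gives $w_\ep\le Mn^2|\cE|\le3Mn^3/D\le CD^2/\ep^3$.

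Now take $\ep=0.1$ and $e\in\cE$. Between $\sigma_i$ and $\sigma_j$, the number of $x$ with both $x$ and $x+e$ informed rises by at least $n/2$. Its drift is at most $2|\theta|m_t(e)$. By the Cauchy--Schwarz inequality and \eqref{rho},
\begin{equation}\label{ratelower}
n/2\le2|\theta|\sqrt w\,\rho(e)\le Cn|\theta|\sqrt w.
\end{equation}
Since $w\le CD^2$, the second claim follows.
\end{proof}

\noindent\emph{Remark.} By Alon and Roichman (1994), the group $(\mathbb Z\bmod2)^m$ has expander Cayley graphs with $O(m)$ generators. Let each generator be a class of cost $1$, and forbid all other calls. During the window, the average of $m_t(e)$ over the generators is at least $c_0n$. So $w\le C$ by Lemma \ref{blower}, and $\kappa\ge c_0$ by \eqref{ratelower}. Counting subsets of the generators gives $D\ge c_0m$. Thus $\kappa D\ge c_0\log n$ in this example.

\medskip
The next lemma is the central step. Put
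\[
f=\sup_{S\ge1/|\theta|}\frac{V(S)}{nS}\ \ge\ \frac{|\theta|}n.
\]
By Theorem \ref{th2}, for each $s\ge1/|\theta|$, with probability at least $1-n^{-100}$,
\begin{equation}\label{peak}
\sup_t|\xi_t\setminus\xi_{t-s}|\lesssim nfs.
\end{equation}

\begin{lemma}\label{core}
We have $f\lesssim D^{-2}$ and $V(S)\lesssim n(D+S)/D^2$. For all $z\ne0$,
\[
b(z)\lesssim g(z)^2/D^2,\qquad g(z)\gtrsim Dd(z).
\]
\end{lemma}

\begin{proof}
The random variable whose mean is taken in \eqref{bdef} is at most
\[
(T_0-T_z)_+\cdot\frac Mn\,|\{k:T_z<\sigma_k<T_0\}|,
\]
and $T_0-T_z\le T(z,0)$. When \eqref{upper} holds and \eqref{peak} holds with $s=2Lg(z)$, this is $\lesssim fg(z)^2$. By \eqref{restart} and the Cauchy--Schwarz inequality, the remaining event contributes at most $n^{-40}g(z)\le fg(z)^2$. So $b(z)\lesssim fg(z)^2$. The equality in \eqref{nash} now gives
\begin{equation}\label{used}
c(z)\lesssim f\bg(z)^2\qquad\text{if }\theta(z)>0.
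\end{equation}

This has two consequences. First, $\bg\gtrsim f^{-1/2}$ on the support of $\theta$, so $|\theta|\lesssim\sqrt f$ by Lemma \ref{speed}(a). Second, apply Lemma \ref{speed}(b) with $S=2g(z)$. Since $P(T(0,z)\le S)\ge1/2$, with positive probability some path from $0$ to $z$ satisfies its conclusion. For such a path,
\[
d(z)\le\sum_i\sqrt{c(z_i)}\lesssim\sqrt f\sum_i\bg(z_i)\lesssim\sqrt f\,g(z).
\]
By \eqref{vol}, $V(S)\lesssim n(1+\sqrt fS)/D$. The definition of $f$ then gives
\[
f\lesssim(|\theta|+\sqrt f)/D\lesssim\sqrt f/D.
\]
Hence $f\lesssim D^{-2}$, and the other claims follow.
\end{proof}

\begin{lemma}\label{times}
We have $w\gtrsim D^2$, $t_*\le E\sigma_n\lesssim D^2$ and $E|T_0-T_z|\lesssim Dd(z)$.
\end{lemma}

\begin{proof}
Taking $s=1/|\theta|$ in \eqref{peak} gives $w+1/|\theta|\gtrsim1/f\gtrsim D^2$. Also $w\ge1/(2|\theta|)$, because $|\xi_t|$ increases at rate at most $n|\theta|$. This proves the first claim.

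Next take $s=4w+1/|\theta|\le CD^2$. With probability at least $3/4$, more than $n/2$ sites are informed in one interval of length $s$. So $\Phi(s)\gtrsim n$ by Theorem \ref{th2}. Since $V\le n$, there is an $S\lesssim D^2$ with $V(S)\ge\ep n$, where $1\lesssim\ep\le0.1$. By \eqref{restart} and a union bound, $E\sigma_{\lceil\ep n\rceil}\le CS\log n$. Lemma \ref{lower} gives $E\sigma_{\lceil0.9n\rceil}\lesssim D^2$, and Lemma \ref{blower} gives $t_*\lesssim D^2$. The same union bound gives $E\sigma_n\le Ct_*\log n$.

Finally, use \eqref{rho} with $i=1$ and $j=n$:
\[
E|T_0-T_z|=\frac2nE\int_0^{\sigma_n}m_t(z)\,dt\le\frac2n\sqrt{E\sigma_n}\,\rho(z)\lesssim Dd(z).\qedhere
\]
\end{proof}

So far we know that agents call at total rate $\lesssim1/D$. To bound their spending we must show that expensive calls are rare enough. For this we need $V$ to grow at least linearly.

\begin{lemma}\label{growth}
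If $S\ge D$ and $a\ge1$, then $V(aS)\gtrsim\min(n,aV(S))$.
\end{lemma}

\begin{proof}
We first show that the process is not trapped in any proper subgroup $H$. Take $e\in\cE\setminus H$. The geodesics from the source to $0$ and to $e$ are almost surely unique, and they separate at some site. If that site is outside $H$, an edge entering $H$ lies on the first geodesic only. If it is in $H$, an edge leaving $H$ lies on the second only.

On the event that a given edge lies on the first geodesic only, $T_0-T_e$ equals the weight of that edge plus a fixed function of the source and the other weights. The same holds for $T_e-T_0$ and the second geodesic. The density of a weight is at most its rate. Summing over edges gives
\[
P(|T_0-T_e|\le s)\le4s|H|\,\theta(G\setminus H).
\]
Take $s=2E|T_0-T_e|$. By Lemma \ref{times}, there is a $\lambda\gtrsim1/D$ such that $|H|\theta(G\setminus H)\ge\lambda$ for every proper subgroup $H$.

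Let $\tau\ge K/\lambda$, put $X=X_{L^3\tau}$, and let $H$ be the subgroup generated by $X$. It contains the support of $\theta_{L^3\tau}$. So either $H=G$, or Lemma \ref{rare} gives $|H|\ge\lambda\tau v(\tau)\ge Kv(\tau)$. The sumset $3KX$ either equals $H$ or contains $K$ disjoint translates of $X$, centered at every third vertex of a geodesic in the Cayley graph of $X$. Since $3KX\subset X_{3KL^3\tau}$,
\[
v(3KL^3\tau)\ge\min(n,Kv(\tau)).
\]
Iteration reaches $n$ within $j\le(\log n)^{2/3}+1$ steps, and $(3L^3)^j\lesssim1$. Hence $v(a\tau)\gtrsim\min(n,av(\tau))$ for all $a\ge1$. To pass to $V$, take $\tau=\max(\Lambda^4S,K/\lambda)\lesssim S$. Then $V(S)\le v(\tau)$ by Lemma \ref{speed}(a), and $v\le V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Since $\kappa\ge|\theta|$, Lemmas \ref{lower} and \ref{times} give everything except the upper bound on $\kappa$. For $y\le t_*$ we have $y/D\lesssim D\le n$. So Lemma \ref{growth} and $V\ge1$ give $V(y)\gtrsim\max(1,y/D)$. By Lemma \ref{speed}(a),
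\[
\theta\{\bg>y\}\lesssim\min(1/y,\,D/y^2).
\]
Using \eqref{used} and $f\lesssim D^{-2}$,
\[
\kappa\lesssim\frac1{D^2}\sum_z\theta(z)\bg(z)^2=\frac1{D^2}\int_0^{t_*}2y\,\theta\{\bg>y\}\,dy\lesssim\frac{\log n}D.\qedhere
\]
\end{proof}

\section{Equilibrium strategies on the torus}\label{sec6}

\begin{lemma}\label{menus}
The distance menu and the near--far menu satisfy \eqref{class} with $M=24$.
\end{lemma}

\begin{proof}
A sphere is a union of four arithmetic progressions of equal length. Let $x_0,\dots,x_{m-1}$ be one of them. By reversing it, we need only bound $\rho(x_i)$ for $i\le(m-1)/2$. Take $j$ and $k$ independent and uniform on $\{0,\dots,\lfloor(m-1)/2\rfloor\}$. Then $x_i=x_{i+j}+x_k-x_{j+k}$, and each term takes any given value with probability at most $2/m$. So $\rho(x_i)$ is at most $6$ times the average of $\rho$ over the progression, and at most $24$ times its average over the sphere.

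For the far class, write $z=x+(z-x)$ with $x$ uniform. This shows that $\max_G\rho$ is at most twice the average of $\rho$ over $G$. The five sites outside the class contribute at most $(5/n)\max_G\rho$ to that average, and the claim follows.
\end{proof}

For the distance menu, $d(z)=d(|z|)$, where for real $r>0$
\[
d(r)=\min\Bigl\{\sum_i\sqrt{c_N(r_i)}:\sum_ir_i\ge r\Bigr\}
\]
and the $r_i$ range over the possible distances. This function is nondecreasing, and $d(ar)\le\lceil a\rceil d(r)$. The formula shows that $D$ is within a constant factor of $\min_rN\sqrt{c_N(r)}/r$. It also shows that $d(z)=|z|^{\min(\alpha,2)/2}$ when $c_N(r)=r^\alpha$. Corollary \ref{cor} therefore follows from Theorem \ref{th3}.

Lemma \ref{core} gives the lower bound in Theorem \ref{th4}(a). For the upper bound we measure how far news can travel in time $S$ by
\[
\ell(S)=S\max\{|z|/\bg(z):z\ne0,\ \bg(z)\le S\}.
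\]
This is nondecreasing in $S$. In the next two lemmas we use the distance menu, $\ep>0$ is fixed, $N$ is large, and
\begin{equation}\label{range}
N^\ep D\le S\le N^{-\ep}D^2.
\end{equation}

\begin{lemma}\label{reach}
We have $1\le\ell(S)<N$. Every even $z$ with $|z|\le\ell(S)$ has $g(z)\le8S$.
\end{lemma}

\begin{proof}
By Lemmas \ref{speed}(a) and \ref{lower}, $\theta\{\bg>S\}<|\theta|$. So the maximum is over a nonempty set, and $\ell(S)\ge1$. Let it be attained on the sphere of radius $r$, where $\bg=y\le S$. Then $r<N/2$, since otherwise $d(r)\ge D/2$ and Lemma \ref{core} would give $y\gtrsim D^2$.

For $|a|\le r$, the vectors $(a,\pm a)$ are differences of two points of this sphere, so they have $g\le2y$. An even $z$ can be written as $(a,a)+(a',-a')$ with $|a|,|a'|\le|z|$. Hence $g(z)\le4y\lceil|z|/r\rceil$. This is at most $8S$ when $|z|\le rS/y=\ell(S)$. Finally, the even site $(\lfloor N/2\rfloor,\lfloor N/2\rfloor)$ has $g\gtrsim D^2$, so $\ell(S)<N$.
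\end{proof}

If $\ell(S)$ were too small, a typical agent would have many nearby agents who hear the news long before her. The next lemma uses Lemma \ref{times} to rule this out.

\begin{lemma}\label{back}
Put $S_0=S/(32L)$. There is a constant $C_2$ such that, with $S_2=\Lambda^{C_2}S$,
\[
S\lesssim D\,d(\ell(S_0))\,\bigl(\ell(S_2)/\ell(S_0)\bigr)^3.
\]
\end{lemma}

\begin{proof}
All the times used below satisfy \eqref{range} with $\ep/2$ in place of $\ep$. Let $B=\{y:T(y,0)\le S\}$. Reversing all edges preserves the law of the weights. So Lemma \ref{speed}(b) gives a number $S_1=\Lambda^{C_1}S$ such that, with probability at least $2/3$, every $y\in B$ is joined to $0$ by a path with $\sum_i\bg(z_i)\le S_1$. On this event $B\subset B'=\{y:g(y)\le S_1\}$, and $|y|\le\ell(S_1)$ for all $y\in B$. By Lemma \ref{core}, the source lies in $B'$ with probability $V(S_1)/n\lesssim N^{-\ep}$.

Put $S_2=a\Lambda^5S_1$. Consider the edges ending in $B'$ whose step $z$ has $\bg(z)>S_2$ and whose weight is at most $2L\bg(z)$. Apply Lemma \ref{speed}(a) on $O(\log n)$ dyadic scales, and then Lemma \ref{growth}. The expected number of these edges is at most
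\[
2LV(S_1)\sum_{z:\,\bg(z)>S_2}\theta(z)\bg(z)\lesssim\frac{V(S_1)}{V(aS_1)}\lesssim\max\Bigl(\frac{V(S_1)}n,\frac1a\Bigr).
\]
We take $a$ to be a large enough power of $\Lambda$ that this expectation is $o(1)$. On the event \eqref{upper}, every edge of a geodesic has weight at most $2L\bg(z)$, where $z$ is its step.

Let $y$ be the last site outside $B$ on the geodesic from the source to $0$. We have shown that, with probability at least $1/2$, this site exists, \eqref{upper} holds, and the step leaving $y$ has $\bg\le S_2$. Then $|y|\le2\ell(S_2)$ and $T_y<T_0-S$. By Lemma \ref{reach} and \eqref{upper}, every even $z$ with $|z|\le\ell(S_0)$ has $T_{y+z}\le T_0-S/2$. Taking expectations and using Lemma \ref{times},
\[
c_0S\,\ell(S_0)^2\le\sum_{|x|\le3\ell(S_2)}E|T_0-T_x|\lesssim\ell(S_2)^2D\,d(3\ell(S_2)).
\]
The result follows from $d(ar)\le\lceil a\rceil d(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
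(a) Fix $\ep>0$, and suppose that an even $z\ne0$ has $g(z)\ge N^{4\ep}Dd(z)$. Since $g(z)\lesssim D^2$, every $S$ between $N^\ep Dd(z)$ and $N^{2\ep}Dd(z)$ satisfies \eqref{range}. This range contains $j$ values of $S$ whose intervals $[S_0,S_2]$ are disjoint, where $j\to\infty$ with $N$. As $1\le\ell<N$, one of them has $\ell(S_2)/\ell(S_0)\le N^{1/j}$.

Since $g(z)>8S_0$, Lemma \ref{reach} gives $\ell(S_0)<|z|$. Lemma \ref{back} then gives $S\le N^{o(1)}Dd(z)$, a contradiction for large $N$.

\smallskip
(b) Let $\alpha<2$, so that $D$ is of order $N^{\alpha/2}$. By Lemma \ref{core}, steps with $|z|\ge r$ have $\bg(z)>\Lambda^5S$, where $S=\Lambda^{-C}Dr^{\alpha/2}$. By part (a), $V(S)\ge N^{-o(1)}r^2$. The upper bound on $\theta\{|z|\ge r\}$ now follows from Lemma \ref{speed}(a).

For the lower bound, fix $0<\ep<\eta$. Choose an even $z$ with $|z|$ of order $rN^\ep$, and put $S=2g(z)=N^{o(1)}D|z|^{\alpha/2}$. By Lemma \ref{speed}(b), with probability at least $1/6$ there is a path from $0$ to $z$ of weight at most $S$ with $\sum_i\bg(z_i)\lesssim S$. By Lemma \ref{core}, a step shorter than $r$ has $|z_i|\lesssim r^{1-\alpha/2}\bg(z_i)/D$. So these steps have total length at most $rN^{\ep\alpha/2+o(1)}<|z|$.

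The path therefore has a step of length at least $r$. The first such step starts within distance $|z|$ of $0$ and has weight at most $S$. A union bound gives
\[
1/6\le C|z|^2S\,\theta\{x:|x|\ge r\}.
\]
Since $\ep$ can be taken arbitrarily small, this is the required lower bound.

Now let $\alpha>2$, so that $d(z)=|z|$. For even $z$, part (a) and Lemma \ref{core} give $b(z)\le N^{o(1)}|z|^2$. If $|z|\ge3$ is odd, choose a neighbor $e$ of $0$ with $|z-e|=|z|-1$. Put $s=2Lg(z-e)=N^{o(1)}D|z|$. On the event \eqref{upper} we have $T_z\ge T_e-s$, and so
\[
(\sigma_k-T_z)_+\le(\sigma_k-T_e)_++s\,1\{\sigma_k>T_e-s\}.
\]
Insert this in \eqref{bdef} and use \eqref{peak}, treating the exceptional event as in Lemma \ref{core}. Since $b(e)\le4$,
\[
b(z)\lesssim1+fs\,(s+E|T_0-T_e|)\le N^{o(1)}|z|^2.
\]
If the sphere of radius $r$ is used, \eqref{nash} thus gives $r^\alpha\le N^{o(1)}r^2$. Hence $r\le N^{o(1)}$.

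\smallskip
(c) For large $N$ we have $D=\sqrt{c_N}$. Theorem \ref{th3} gives $\theta_{\rm near}\lesssim1/D$ and $\theta_{\rm far}\lesssim1/D^3$. Lemma \ref{lower} then gives $\theta_{\rm near}\ge c_0/D$. So neighbors have $g\le CD$, and $V(S)\gtrsim(S/D)^2$ for $S\le D^2$. The far class has $\bg\gtrsim D^2$ by Lemma \ref{core}. Lemma \ref{speed}(a) now gives $\theta_{\rm far}\lesssim D^{-4}$.

In the other direction, with probability at least $1/6$ there is a path of weight at most $2t_*$ from $0$ to $(\lfloor N/2\rfloor,\lfloor N/2\rfloor)$ with $\sum_i\bg(z_i)\lesssim D^2$. Every step has $\bg\gtrsim D$, so the number of steps is $\lesssim D$. Since $\gamma<2$, one of them is a far step, and the first far step starts within distance $\Lambda^CD$ of $0$. The same union bound as in (b) gives $1\lesssim D^2t_*\theta_{\rm far}$. Hence $\theta_{\rm far}\gtrsim D^{-4}$.
\end{proof}

\end{document}
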